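\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Specl}{Spec_{\ell}}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\supp}{supp}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gl}{\lambda}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\setm}[2]{\{{#1}\mid{#2}\}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Spectra via labeled bases]{Spectra of countable Abelian lattice-ordered groups via labeled bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
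The prime $\ell$-ideals of an Abelian $\ell$-group form a completely normal generalized spectral space.
Wehrung showed that all second countable spaces of that kind arise in this way, by proving the following result.

\begin{thm}
If a countable distributive lattice with zero is completely normal, then it is the lattice of principal $\ell$-ideals of an Abelian $\ell$-group, up to isomorphism.
\end{thm}

We give a short, self-contained proof.
We label a basis of a free Abelian group by elements of the lattice, and repeat one explicit change of basis countably many times.
No polyhedral geometry, free $\ell$-groups, or extension theorems for lattice homomorphisms are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

An \emph{Abelian $\ell$-group} is an Abelian group~$G$ with a lattice order that is preserved by translations.
Its \emph{$\ell$-ideals} are the subgroups that are also convex sublattices, and a proper $\ell$-ideal~$P$ is \emph{prime} if~$G/P$ is totally ordered.
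With the hull-kernel topology, the prime $\ell$-ideals form the \emph{$\ell$-spectrum}~$\Specl G$.
This space is \emph{generalized spectral}: it is sober, and its compact open sets form a basis closed under binary intersections.
It is also \emph{completely normal}: the closure of each point is a chain under specialization (see Bigard, Keimel, and Wolfenstein \cite[Ch.~10]{BKW}).

By an example of Delzell and Madden~\cite{DM}, these properties do not characterize $\ell$-spectra.
Wehrung \cite[Thm.~9.1 and Cor.~9.2]{W19} proved that they do so among second countable spaces.
His proof builds a ``closed'' homomorphism from the lattice of principal $\ell$-ideals of a free Abelian $\ell$-group onto a given countable lattice.
It uses Baker--Beynon duality, a calculus of difference operations, an extension lemma for finite distributive lattices, a description of the join-irreducible open sets of a hyperplane arrangement, and Farkas' Lemma.
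The method was carried over to vector lattices in Wehrung~\cite{W22}, and to the cardinality~$\aleph_1$ in Plo\v{s}\v{c}ica and Wehrung~\cite{PW1,PW2}.
The paper~\cite{PW1} streamlines the extension lemma.
However, all the proofs that we know of extend lattice homomorphisms, one hyperplane at a time, over lattices generated by open half-spaces, and need a further argument to make the limit closed.

The aim of this paper is a simpler proof of the full theorem of~\cite{W19} (Theorem~\ref{T:Main} and Corollary~\ref{C:Top}).
A single change of basis in a free Abelian group, Lemma~\ref{L:Split}, takes the place of all the tools listed above.
The proof of the lattice statement occupies Sections~\ref{S:Split}--\ref{S:Repr} and quotes no earlier result.
Stone duality enters only in the translation to spaces.

Some of the ideas are borrowed.
The outer scheme, which consists of repairing a lattice-valued map in countably many steps and then dividing out what is sent to zero, is that of~\cite{W19}.
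Approximating $\ell$-groups by simplicially ordered groups is the theme of Mundici~\cite{Mun} and Marra~\cite{Mar}.
Our change of basis is modeled on the effect $(u,v)\mapsto(u-u\wedge v,\,v-u\wedge v,\,u\wedge v)$ of a binary stellar subdivision on Schauder hats; see also Manara, Marra, and Mundici~\cite{MMM} and Busaniche, Cabrer, and Mundici~\cite{BCM}.
Countable direct limits with a prescribed semilattice of ideals occur in Bergman~\cite{Ber} and, for dimension groups, in Goodearl and Wehrung \cite[Thm.~5.2]{GW}; those groups need not be lattice-ordered.
What we add is that the subdivision can be performed formally on a labeled basis, before any $\ell$-group exists, and that it then produces both the lattice order and the right $\ell$-ideals.

We write $\NN=\{0,1,2,\dots\}$, and we count finite sets as countable.

\section{Strategy of the proof}\label{S:Strategy}

\subsection{From spaces to lattices}\label{Su:Dual}
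The principal $\ell$-ideals of an Abelian $\ell$-group~$G$ are the sets $\seq{s}=\setm{t\in G}{|t|\leq ns\text{ for some }n\in\NN}$, where~$s$ ranges over the positive cone~$G^+$.
Thus, for $s,t\in G^+$,
\begin{equation}\label{Eq:Princ}
\seq{s}\subseteq\seq{t}\quad\Longleftrightarrow\quad
s\leq nt\text{ for some }n\in\NN\,.
\end{equation}
They form a distributive lattice with zero, denoted by~$\Idc G$, in which $\seq{s}\vee\seq{t}=\seq{s+t}$ and $\seq{s}\wedge\seq{t}=\seq{s\wedge t}$.

\begin{definition}\label{D:CN}
A distributive lattice~$D$ with zero is \emph{completely normal} if for all $a,b\in D$ one can find $x,y\in D$ with
\[
a\leq b\vee x\,,\qquad b\leq a\vee y\,,\qquad x\wedge y=0\,.
\]
\end{definition}

Every lattice~$\Idc G$ has this property: for $a=\seq{s}$ and $b=\seq{t}$, take $x=\seq{s-s\wedge t}$ and $y=\seq{t-s\wedge t}$.

Write~$\cK(X)$ for the lattice of compact open subsets of a generalized spectral space~$X$.
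The following two classical facts, and the lemma after them, will be used only for Corollary~\ref{C:Top}.
\begin{enumerate}[(A)]
\item
(Stone~\cite{Sto}; see Gr\"atzer \cite[\S~II.5]{Gra}.)
Every generalized spectral space~$X$ is homeomorphic to the space~$\Spec\cK(X)$ of prime ideals of~$\cK(X)$ with the hull-kernel topology.
In that space, the closure of a point~$P$ consists of the prime ideals containing~$P$.

\item
(Keimel \cite[1.10, 1.19, 1.20]{Kei}; see also \cite[Ch.~10]{BKW}.)
For every Abelian $\ell$-group~$G$, the space~$\Specl G$ is completely normal and generalized spectral, and $\cK(\Specl G)\cong\Idc G$.
\end{enumerate}

\begin{lemma}[Monteiro~\cite{Mon}]\label{L:Mont}
If a generalized spectral space~$X$ is completely normal, then so is the lattice~$\cK(X)$.
\end{lemma}

\begin{proof}
Suppose that Definition~\ref{D:CN} fails at $a,b\in\cK(X)$.
Then the filters $\setm{x}{a\leq b\vee x}$ and $\setm{y}{b\leq a\vee y}$ generate a proper filter, so some prime ideal~$R$ misses both.
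The ideal generated by $R\cup\{b\}$ omits~$a$, hence it lies in a prime ideal~$P$ omitting~$a$.
Likewise, $R\cup\{a\}$ lies in a prime ideal~$Q$ omitting~$b$.
Now~$P$ and~$Q$ are incomparable points in the closure of~$R$.
By~(A), $X$ is not completely normal.
\end{proof}

\subsection{Building the positive cone first}
In an Abelian $\ell$-group~$G$, the map $s\mapsto\seq{s}$ is a monoid homomorphism from $(G^+,+)$ onto $(\Idc G,\vee)$.
It satisfies~\eqref{Eq:Princ}, and each element of~$G$ is a difference of two positive elements whose images meet in zero.
Given a lattice~$D$, we shall construct a monoid homomorphism $\gl\colon M\to D$ that imitates these two properties (Lemma~\ref{L:Iter}).
The monoid~$M$ will be an ascending union of free commutative monoids inside one free Abelian group.
The lattice operations of the group appear only at the end, in Section~\ref{S:Repr}.

\section{The Splitting Lemma for labeled bases}\label{S:Split}

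In Sections~\ref{S:Split} and~\ref{S:Iter}, $D$ is a countable distributive lattice with zero and~$F$ is the free Abelian group on the set $D\times\NN$.

For a basis~$B$ of~$F$, let~$\NN B$ be the submonoid of~$F$ generated by~$B$, and let~$\supp_Bg$ be the set of those elements of~$B$ at which $g\in F$ has a nonzero coordinate.
Each $g\in F$ can be written uniquely as $g=g_B^+-g_B^-$, where $g_B^+,g_B^-\in\NN B$ have disjoint supports.
Any map $\gl\colon B\to D$ extends to a unique monoid homomorphism $\gl\colon(\NN B,+,0)\to(D,\vee,0)$, namely
\begin{equation}\label{Eq:Supp}
\gl(p)=\bigvee\setm{\gl(e)}{e\in\supp_Bp}\,.
\end{equation}

\begin{definition}\label{D:Lab}
A \emph{labeling} is a monoid homomorphism $\gl\colon\NN B\to D$, where~$B$ is a basis of~$F$, such that each element of~$D$ equals~$\gl(e)$ for infinitely many $e\in B$.
A labeling $\gl'\colon\NN B'\to D$ \emph{extends}~$\gl$ if $\NN B\subseteq\NN B'$ and~$\gl'$ agrees with~$\gl$ on~$\NN B$.
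\end{definition}

\begin{lemma}[Splitting Lemma]\label{L:Split}
Let $\gl\colon\NN B\to D$ be a labeling, let $g\in F$, and put $a=\gl(g_B^+)$ and $b=\gl(g_B^-)$.
Let $x,y\in D$ satisfy $a\leq b\vee x$ and $b\leq a\vee y$.
Then there are a labeling $\gl'\colon\NN B'\to D$ extending~$\gl$ and elements $p',q'\in\NN B'$ such that
\[
g=p'-q'\,,\qquad\gl'(p')\leq x\,,\qquad\gl'(q')\leq y\,.
\]
\end{lemma}

\begin{proof}
Write $g_B^+=\sum_{i\in I}\alpha_iu_i$ and $g_B^-=\sum_{j\in J}\beta_jv_j$, where~$I$ and~$J$ are finite, possibly empty, the~$u_i$ and~$v_j$ are distinct elements of~$B$, and the~$\alpha_i$ and~$\beta_j$ are positive integers.
Every label occurs infinitely often in~$B$, so we can choose elements $w_{ij}\in B$, for $(i,j)\in I\times J$, distinct from each other and from all the~$u_i$ and~$v_j$, with
\[
\gl(w_{ij})=\gl(u_i)\wedge\gl(v_j)\,.
\]
Form~$B'$ from~$B$ by replacing each~$u_i$ and each~$v_j$ by
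\[
u'_i=u_i-\sum_{j\in J}\beta_jw_{ij}\qquad\text{and}\qquad
v'_j=v_j-\sum_{i\in I}\alpha_iw_{ij}\,,
\]
respectively.
The~$w_{ij}$ are left in place, so~$B'$ is a basis of~$F$ and $\NN B\subseteq\NN B'$.
Define $\gl'\colon\NN B'\to D$ by
\[
\gl'(u'_i)=\gl(u_i)\wedge x\,,\qquad\gl'(v'_j)=\gl(v_j)\wedge y\,,
\]
and $\gl'(e)=\gl(e)$ for all other $e\in B'$.
Only finitely many basis elements are affected, so~$\gl'$ is a labeling.
From $u_i=u'_i+\sum_j\beta_jw_{ij}$, distributivity, and $\gl(u_i)\leq a\leq b\vee x$, we get
\[
\gl'(u_i)=\bigl(\gl(u_i)\wedge x\bigr)\vee
\bigvee_{j\in J}\bigl(\gl(u_i)\wedge\gl(v_j)\bigr)
=\gl(u_i)\wedge(x\vee b)=\gl(u_i)\,.
\]
In the same way, $\gl'(v_j)=\gl(v_j)\wedge(y\vee a)=\gl(v_j)$.
Hence~$\gl'$ agrees with~$\gl$ on~$B$, and so it extends~$\gl$.

Put $p'=\sum_i\alpha_iu'_i$ and $q'=\sum_j\beta_jv'_j$.
Then $\gl'(p')\leq x$ and $\gl'(q')\leq y$.
Finally,
\[
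g_B^+-p'=\sum_{(i,j)\in I\times J}\alpha_i\beta_jw_{ij}=g_B^--q'\,,
\]
so $g=p'-q'$.
\end{proof}

\section{Iterating the Splitting Lemma}\label{S:Iter}

We apply Lemma~\ref{L:Split} alternately with $x\wedge y=0$ and with $y=0$.

\begin{lemma}\label{L:Iter}
Suppose that~$D$ is completely normal.
Then there are labelings $\gl_k\colon\NN B_k\to D$, for $k\in\NN$, each extending the previous one, whose union $\gl\colon M\to D$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item
Every $g\in F$ has the form $p-q$, where $p,q\in M$ and $\gl(p)\wedge\gl(q)=0$.

\item
If $p,q\in M$ and $\gl(p)\leq\gl(q)$, then $nq-p=m-z$ for some $n\in\NN$ and some $m,z\in M$ with $\gl(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As~$F$ is countable, there is a sequence $(g_k,h_k)_{k\in\NN}$ in which every element of $F\times F$ occurs infinitely often.
Start with $B_0=D\times\NN$ and $\gl_0(d,n)=d$.
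Suppose that~$\gl_{2k}$ has been defined.

\emph{First step.}
Let $B=B_{2k}$ and $g=g_k$.
Apply complete normality to $a=\gl_{2k}(g_B^+)$ and $b=\gl_{2k}(g_B^-)$, and then apply Lemma~\ref{L:Split} with the resulting~$x$ and~$y$.
Since $x\wedge y=0$, this yields an extension~$\gl_{2k+1}$ of~$\gl_{2k}$ in whose domain~$g_k$ has a decomposition as in~(i).

\emph{Second step.}
Let $B=B_{2k+1}$ and $(p,q)=(g_k,h_k)$.
Suppose that $p,q\in\NN B$ and $\gl_{2k+1}(p)\leq\gl_{2k+1}(q)$; if this fails, put $\gl_{2k+2}=\gl_{2k+1}$.
Choose $n\in\NN$ larger than all coordinates of~$p$ in the basis~$B$, and put $g=nq-p$.
Then $\supp_Bg_B^+=\supp_Bq$ and $\supp_Bg_B^-\subseteq\supp_Bp$.
By~\eqref{Eq:Supp}, the elements $a=\gl_{2k+1}(g_B^+)$ and $b=\gl_{2k+1}(g_B^-)$ satisfy $b\leq a$.
Hence Lemma~\ref{L:Split} applies with $x=a$ and $y=0$.
It yields an extension~$\gl_{2k+2}$ of~$\gl_{2k+1}$ in whose domain $nq-p$ has a decomposition as in~(ii).

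Both kinds of decomposition persist under extension.
Every $g\in F$ is treated in some first step, which proves~(i).
Any $p,q\in M$ lie in~$\NN B_{2k+1}$ for all large~$k$, and $(p,q)=(g_k,h_k)$ for one such~$k$, which proves~(ii).
\end{proof}

\section{Representing countable lattices and second countable spaces}\label{S:Repr}

\begin{theorem}[Wehrung]\label{T:Main}
For every countable completely normal distributive lattice~$D$ with zero, there is a countable Abelian $\ell$-group~$G$ with $\Idc G\cong D$.
\end{theorem}

\begin{proof}
Take $\gl\colon M\to D$ as in Lemma~\ref{L:Iter}.
It is a monoid homomorphism, and it is surjective because~$\gl_0$ is.
The sets
\[
Z=\setm{z\in M}{\gl(z)=0}\qquad\text{and}\qquad
C=\setm{m-z}{m\in M,\ z\in Z}
\]
are submonoids of~$F$.
Let $G=F/(C\cap-C)$, and write~$\ol{g}$ for the class of $g\in F$.
Then~$G$ is a countable partially ordered Abelian group under
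\[
\ol{g}\leq\ol{h}\quad\Longleftrightarrow\quad h-g\in C\,.
\]
Since $\ol{z}=0$ for all $z\in Z$, we have $G^+=\setm{\ol{p}}{p\in M}$.

\begin{claim}\label{Cl:Lat}
$G$ is an $\ell$-group.
\end{claim}

\begin{proof}[Proof of Claim]
It suffices to show that $\ol{g}\vee0$ exists for each $g\in F$, for then $s\vee t=t+((s-t)\vee0)$ and $s\wedge t=-((-s)\vee(-t))$ exist for all $s,t\in G$.
Write $g=p-q$ as in Lemma~\ref{L:Iter}(i).
Then~$\ol{p}$ is an upper bound of~$0$ and~$\ol{g}$.

Let~$\ol{h}$ be any upper bound of~$0$ and~$\ol{g}$.
There are $z,z'\in Z$ with $h+z\in M$ and $h-g+z'\in M$.
Replacing~$h$ by $h+z+z'$, which has the same class, we may assume that $h,h-g\in M$.
Choose $B=B_k$ such that~$\NN B$ contains $p$, $q$, $h$, and $h-g$.
Let $r\in\NN B$ be the coordinatewise minimum of~$p$ and~$q$ in the basis~$B$, so that $p-r=g_B^+$.
By~\eqref{Eq:Supp}, $\gl(r)\leq\gl(p)\wedge\gl(q)=0$, so $r\in Z$.
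Each coordinate of~$h$ is nonnegative and at least the corresponding coordinate of~$g$, so $h-g_B^+\in\NN B$.
Therefore $h-p=(h-g_B^+)-r\in C$, that is, $\ol{p}\leq\ol{h}$.
\end{proof}

\begin{claim}\label{Cl:Id}
Let $p,q\in M$.
Then $\gl(p)\leq\gl(q)$ if and only if $\ol{p}\leq n\ol{q}$ for some $n\in\NN$.
\end{claim}

\begin{proof}[Proof of Claim]
The direct implication is Lemma~\ref{L:Iter}(ii).
Conversely, let $nq-p=m-z$ with $m\in M$ and $z\in Z$.
Then $\gl(p)\leq\gl(p+m)=\gl(nq+z)\leq\gl(q)$.
\end{proof}

By the two claims and~\eqref{Eq:Princ}, the rule $\seq{\ol{p}}\mapsto\gl(p)$, for $p\in M$, defines an order-embedding of~$\Idc G$ into~$D$.
It is surjective, hence a lattice isomorphism.
\end{proof}

If~$D$ has a largest element, then any positive generator of the corresponding $\ell$-ideal is an order-unit of~$G$.

\begin{corollary}[Wehrung]\label{C:Top}
Let~$X$ be a second countable generalized spectral space.
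Then $X\cong\Specl G$ for some Abelian $\ell$-group~$G$ exactly when~$X$ is completely normal.
\end{corollary}

\begin{proof}
Necessity is part of~(B).
Let~$X$ be completely normal.
Each compact open set is a finite union of members of a fixed countable basis, so~$\cK(X)$ is countable.
By Lemma~\ref{L:Mont}, Theorem~\ref{T:Main}, and~(B), there is an Abelian $\ell$-group~$G$ with $\cK(X)\cong\Idc G\cong\cK(\Specl G)$.
By~(A), the spaces~$X$ and~$\Specl G$ are homeomorphic.
\end{proof}

\section{Discussion}\label{S:Disc}

\subsection{Comparison with the hyperplane method}
The construction in~\cite{W19} has three kinds of steps, which enlarge the domain of a lattice homomorphism, correct its closure defects, and enlarge its range.
The first two correspond here to the cases $x\wedge y=0$ and $y=0$ of Lemma~\ref{L:Split}.
The third is not needed, because~$\gl_0$ is already surjective.

The saving comes from asking less of the intermediate stages.
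A labeling only has to turn sums into joins, so its values on a basis can be chosen freely.
The inclusions $\NN B\subseteq\NN B'$ need not preserve coordinatewise meets, and in general they do not.
They do preserve the relation $\gl(p)\wedge\gl(q)=0$, and by Claim~\ref{Cl:Lat} this is enough.

\subsection{Vector lattices}
Theorem~\ref{T:Main} is extended in~\cite{W22} to vector lattices over any countable totally ordered division ring~$\Bbbk$.
Our proof covers that case with the following changes.
Let~$F$ be the left $\Bbbk$-vector space with basis $D\times\NN$, replace~$\NN B$ by the set of linear combinations of~$B$ with nonnegative coefficients, and require labelings to satisfy~\eqref{Eq:Supp}.
In Lemma~\ref{L:Split}, first rescale the~$u_i$ and~$v_j$ so that all~$\alpha_i$ and~$\beta_j$ equal~$1$.
This leaves~$\gl$ unchanged and removes the only use of the commutativity of scalars.
The multiplier~$n$ now ranges over~$\Bbbk^+$.
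In the second step of Lemma~\ref{L:Iter}, choose it so that $nq-p$ has positive coordinates on~$\supp_Bq$.

\subsection{The role of countability}
Countability serves only to arrange all the tasks of Lemma~\ref{L:Iter} in one sequence.
The union~$M$ need not be of the form~$\NN B$, so the iteration cannot simply be continued past that stage.
Some such obstacle is unavoidable, in view of~\cite{DM}.
The lattices~$\Idc G$ of cardinality~$\aleph_1$ are characterized in~\cite{PW2}; we do not reprove that result.

\begin{thebibliography}{99}

\bibitem{Ber}
G.~M. Bergman, \emph{Von Neumann regular rings with tailor-made ideal lattices}, unpublished note, 1986.

\bibitem{BKW}
A.~Bigard, K.~Keimel, and S.~Wolfenstein, \emph{Groupes et anneaux r\'eticul\'es}, Lecture Notes in Math., vol.~608, Springer, 1977.

\bibitem{BCM}
M.~Busaniche, L.~Cabrer, and D.~Mundici, \emph{Classification of finitely generated lattice-ordered abelian groups with order-unit}, arXiv:0908.2132.

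\bibitem{DM}
C.~N. Delzell and J.~J. Madden, \emph{A completely normal spectral space that is not a real spectrum}, J. Algebra \textbf{169} (1994), 71--77.

\bibitem{GW}
K.~R. Goodearl and F.~Wehrung, \emph{Representations of distributive semilattices in ideal lattices of various algebraic structures}, Algebra Universalis \textbf{45} (2001), 71--102.

\bibitem{Gra}
G.~Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, Basel, 2011.

\bibitem{Kei}
K.~Keimel, \emph{The representation of lattice-ordered groups and rings by sections in sheaves}, Lecture Notes in Math., vol.~248, Springer, 1971, pp.~1--98.

\bibitem{MMM}
C.~Manara, V.~Marra, and D.~Mundici, \emph{Lattice-ordered Abelian groups and Schauder bases of unimodular fans}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1593--1604.

\bibitem{Mar}
V.~Marra, \emph{Every Abelian $\ell$-group is ultrasimplicial}, J. Algebra \textbf{225} (2000), 872--884.

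\bibitem{Mon}
A.~A. Monteiro, \emph{L'arithm\'etique des filtres et les espaces topologiques}, Segundo symposium sobre algunos problemas matem\'aticos que se est\'an estudiando en Latino Am\'erica, UNESCO, Montevideo, 1954, pp.~129--162.

\bibitem{Mun}
D.~Mundici, \emph{Farey stellar subdivisions, ultrasimplicial groups, and $K_0$ of AF $C^*$-algebras}, Adv. Math. \textbf{68} (1988), 23--39.

\bibitem{PW1}
M.~Plo\v{s}\v{c}ica and F.~Wehrung, \emph{Spectral subspaces of spectra of Abelian lattice-ordered groups in size aleph one}, arXiv:2206.11099.

\bibitem{PW2}
M.~Plo\v{s}\v{c}ica and F.~Wehrung, \emph{A solution to the MV-spectrum Problem in size aleph one}, arXiv:2303.18137.

\bibitem{Sto}
M.~H. Stone, \emph{Topological representations of distributive lattices and Brouwerian logics}, \v{C}as. Mat. Fys. \textbf{67} (1938), 1--25.

\bibitem{W19}
F.~Wehrung, \emph{Spectral spaces of countable Abelian lattice-ordered groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2133--2158; arXiv:1701.03494.

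\bibitem{W22}
F.~Wehrung, \emph{Real spectra and $\ell$-spectra of algebras and vector lattices over countable fields}, J. Pure Appl. Algebra \textbf{226} (2022), Paper No.~106861.

\end{thebibliography}

\end{document}
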